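\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}

\newcommand{\LOP}{\Lambda_\oplus}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\dv}{\mathcal D}
\newcommand{\cv}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\enc}[1]{\ulcorner #1\urcorner}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\One}{\mathsf{One}}
\newcommand{\Two}{\mathsf{Two}}
\newcommand{\Sh}{\mathsf{Shared}}
\newcommand{\Ind}{\mathsf{Indep}}
\newcommand{\rel}{\triangleleft}

\title{An Observational Theory of Almost-Sure Termination\\ for the Lambda Calculus}
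\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The contextual preorder induced by almost-sure termination is characterized for the call-by-value lambda calculus with fair binary choice. The observation is qualitative, but the preorder turns out to be quantitative. On arbitrary programs, it coincides with improvement of expected cost. On total programs, a class containing all normal forms, a uniform boundedness theorem is proved: $N$ preserves the almost-sure termination of $M$ in every context if and only if there is a single constant $c$ such that, in every context, $N$ is at most $c$ times as likely to diverge as $M$. As a consequence, two total programs are at context distance less than one exactly when almost-sure termination cannot tell them apart. Finally, the resulting equivalence is shown to be strictly coarser than the usual one, and totality is shown to be a hypothesis that cannot be dropped.
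\end{abstract}

\section{Introduction}
For a probabilistic program, the usual meaning of ``it terminates'' is that it terminates with probability one. This property, almost-sure termination, is the goal of many type systems and program logics. One would like to reason about it modularly. The basic question is then when a subprogram $M$ can be replaced by $N$ without destroying the almost-sure termination of any program that uses it.

Dal Lago and Zorzi~\cite{DZ} gave an operational semantics to $\LOP$, the lambda calculus with a fair choice operator, and asked for an observational theory of its terms. The theory developed since then observes the exact probability of convergence. That is more than our question requires. Exact probabilities are convenient because they are limits of what finite computations do, whereas almost-sure termination is not determined by any finite part of a computation.

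This paper answers the question for call-by-value evaluation. Write $\dv(P)$ for the probability that $P$ diverges. Our main result, Theorem~\ref{th:main}, says that the following conditions are equivalent for a \emph{total} program $M$ and an arbitrary program $N$.
\begin{enumerate}
\item For every context $C$, if $\dv(C[M])=0$ then $\dv(C[N])=0$.
\item In every context which charges for some of its own actions, the expected cost with $N$ is at most the expected cost with $M$.
\item There is a constant $c$ such that $\dv(C[N])\le c\cdot\dv(C[M])$ for every context $C$.
\item There is a constant $\delta<1$ such that $\dv(C[N])\le\dv(C[M])+\delta$ for every context $C$.
\end{enumerate}
Totality is a hereditary form of almost-sure termination. The contexts are unrestricted: they are untyped, and they may recurse, diverge and copy their hole.

The central implication goes from 1 to 3. Its hypothesis says nothing about contexts in which $M$ can diverge, yet its conclusion controls all of them with one constant. Thus any replacement of a total program that preserves almost-sure termination also preserves, up to a constant factor, every bound on the probability of divergence. Conversely, such a replacement can always be justified by an approximate refinement with some error below one. Unlike condition 1, this is an inequality that passes to limits.

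\subsection{Related Works}
Contextual equivalence with exact convergence probabilities has been studied through applicative bisimulation~\cite{DSA,CD14}, logical relations~\cite{BB}, coherence spaces~\cite{EPT} and B\"ohm trees~\cite{Lev}. Almost-sure termination of individual higher-order programs has been addressed by sized types~\cite{DG}, by counting recursive calls~\cite{BO} and by refinement towards Markov chains~\cite{Cal}. We know of no earlier characterization of the contextual preorder that it induces.

Condition 4 concerns the \emph{context distance} of Crubill\'e and Dal Lago~\cite{CD17}. They observed that copying amplifies differences between programs, and gave a sufficient condition on a calculus for the distance to \emph{trivialize}, that is, to take only the values $0$ and $1$. Ehrhard~\cite{Ehr} avoids amplification by restricting the contexts, and relates derivatives to expected cost. Our theorem says exactly which pairs of total programs are at distance one. Refinements with an additive error are also the subject of the logic in~\cite{Apx}. Condition 2 is a variant of Sands's improvement preorder~\cite{MS}.

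Several ingredients are classical. The equivalence of 3 and 4 is the analogue of the description of Gleason parts by Harnack inequalities~\cite{Bear}. The proof of Proposition~\ref{prop:ub} is an effective gliding-hump argument, in the manner of the Banach--Steinhaus theorem. The wrappers of Section~\ref{sec:total} are syntactic versions of Scott's projections, used as in the approximation theorem of Hyland and Wadsworth~\cite{Hyl,Wad}, and totality is a reducibility predicate in Tait's style. The use of generating functions is standard for branching processes. Comparisons between such processes, like the one in Proposition~\ref{prop:coarse}, go back to Pemantle and Peres~\cite{PP}; see also Hutchcroft~\cite{Hut} and Bertacchi and Zucca~\cite{BZ}.

\subsection{Outline}
Section~\ref{sec:obs} shows on examples why the question is delicate, and Section~\ref{sec:syntax} fixes the calculus. Section~\ref{sec:tests} introduces tests, together with a way of nesting infinitely many of them in one context. The equivalences that hold for all programs are proved in Section~\ref{sec:all}, and the main theorem in Section~\ref{sec:main}. Section~\ref{sec:power} examines what almost-sure termination can and cannot distinguish.

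\section{Some Motivating Examples}\label{sec:obs}
Let $I$ be the identity. Write $M;N$ for sequencing, and $M+N$ for a fair choice made before either branch is evaluated. Consider the four programs
\begin{align*}
\One&=\lambda f.\,(fI;I), & \Sh&=\lambda f.\,\big(I+(fI;fI;I)\big),\\
\Two&=\lambda f.\,(fI;fI;I), & \Ind&=\lambda f.\,\big((I+fI);(I+fI);I\big).
\end{align*}
In $\Sh$, one coin decides whether both calls take place. In $\Ind$, each call has its own coin. Applied to a value $V$, each of the four terminates almost surely if and only if $VI$ does, and then returns $I$. One might therefore expect almost-sure termination to identify them all.

Recursion shows otherwise. Given one of these programs $L$, let $P$ be a program which reduces to $L(\lambda z.P)$. For $L=\One$, it loops forever. For $L=\Sh$, its probability of divergence satisfies $d=d-d^2/2$, so it is $0$. Now let $P$ reduce to $L(\lambda z.P)$ with probability $3/4$, and stop otherwise. It terminates almost surely for $\One$, but diverges with probability $2/3$ for $\Two$.

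So a context can turn a quantitative difference into a qualitative one. Can it always do so? The context $[\cdot](\lambda z.\Omega)$ diverges with probability $1/2$ on $\Sh$ and $3/4$ on $\Ind$. We shall see that nevertheless no context terminates almost surely on only one of them, because their divergence probabilities never differ by more than a factor of two. The main theorem says that, for total programs, a bound of this kind is the only possible reason for indistinguishability.

\section{Syntax and Basic Definitions}\label{sec:syntax}
We use the call-by-value semantics of~\cite{DZ}. Terms, values and evaluation contexts are
\[
M::=x\mid\lambda x.M\mid MM\mid M\oplus M,\qquad V::=x\mid\lambda x.M,\qquad
E::=[\cdot]\mid EM\mid VE\mid E\oplus M\mid V\oplus E.
\]
A \emph{program} is a closed term. The program $E[(\lambda x.M)V]$ reduces to $E[M\{V/x\}]$, and $E[V\oplus W]$ reduces to $E[V]$ or to $E[W]$ according to a fair coin. A program and a sequence of coins thus determine a \emph{run}, which either ends in a value or is infinite. We write $\dv(M)$ for the probability that it is infinite, and put $\cv(M)=1-\dv(M)$. These are the coinductive divergence probability and the mass of the inductive semantics of~\cite{DZ}. A program $M$ is \emph{almost surely terminating} (AST) if $\dv(M)=0$.

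\begin{notation}
With $z$ fresh, put $I=\lambda x.x$, $\Omega=(\lambda x.xx)(\lambda x.xx)$ and
\[
M;N=(\lambda z.N)M,\qquad M+N=\big((\lambda z.M)\oplus(\lambda z.N)\big)I,\qquad M^0=I,\qquad M^{n+1}=M;M^n .
\]
Numerals are $\enc0=\lambda xy.x$ and $\enc{n+1}=\lambda xy.y\enc n$, and $\enc M$ is the numeral of a code for $M$. We write $\to$ for a deterministic step. We use freely that $\oplus$-free terms compute all computable functions on numerals and provide recursion.
\end{notation}

A \emph{context} $C$ is a closed term with one hole. The hole may lie under an abstraction, so it can be evaluated many times.

\begin{definition}[Refinement and Distance]
For programs $M$ and $N$, write $M\lesssim N$ if $C[N]$ is AST whenever $C[M]$ is. Write $M\approx N$ if $M\lesssim N$ and $N\lesssim M$. Put
\[
\delta(M,N)=\sup_C\big(\dv(C[N])-\dv(C[M])\big),\qquad d(M,N)=\max\{\delta(M,N),\delta(N,M)\}.
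\]
\end{definition}
The pseudometric $d$ is the context distance. The usual contextual equivalence is the relation $d(M,N)=0$.

\section{Tests}\label{sec:tests}
We need contexts which can signal an event during their execution. The signal will later be replaced by a cost, by divergence or by a recursive call.

\begin{definition}[Tests]
A \emph{test} is a term $T$ whose free variables are among two fixed variables $m$ and $t$. For programs $L$ and $P$, put
\[
T\pl{L,P}=T\{\lambda z.L/m\}\{\lambda z.(P;I)/t\},\qquad T\pl L=T\pl{L,I}.
\]
In $T\pl L$ we mark the copies of $\tau=\lambda z.(I;I)$ that replace $t$. A \emph{tick} is a $\beta$-step whose function is a marked copy. Let $K$ be the number of ticks in the run of $T\pl L$ if that run is finite, and $\infty$ otherwise. Put
\[
g_{T,L}(s)=\sum_{k\in\NN}\Pr[K=k]\,s^k\quad(0\le s\le1),\qquad \cost(T,L)=\EE[K].
\]
The test $T$ is \emph{safe} for $L$ if $T\pl L$ is AST, that is, if $g_{T,L}(1)=1$.
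\end{definition}

The function $g_{T,L}$ is continuous and nondecreasing. Its coefficients can be effectively approximated from below, by enumerating the finite runs.

\begin{lemma}\label{lem:gf}
$\cv(T\pl{L,P})=g_{T,L}(\cv(P))$.
\end{lemma}
\begin{proof}
A run of $T\pl{L,P}$ is a run of $T\pl L$ in which each tick is followed by a run of $P$ on fresh coins. The result of $P$ is discarded. The whole run is finite exactly when $K$ is finite and these $K$ independent runs are finite.
\end{proof}

Tests and contexts translate into each other. Given a context $C$, the test $T=C[mI]$ does not contain $t$, and $\dv(T\pl L)=\dv(C[L])$ for all $L$, since it only adds one $\beta$-step each time the hole is evaluated. Conversely, $T\pl{L,P}$ is reached in one step from $C[L]$, where $C=(\lambda m.T\{\lambda z.(P;I)/t\})(\lambda z.[\cdot])$. In particular, if $M\lesssim N$, then every test that is safe for $M$ is safe for $N$.

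\begin{lemma}[Interpretation]\label{lem:ev}
There is a closed value $\Ev$ such that, for every test $T$, the test $T'=\Ev\,\enc T\,m\,t$ satisfies $g_{T',L}=g_{T,L}$ for all $L$.
\end{lemma}
\begin{proof}
We take the usual interpreter with environments. Represent an environment $\rho$ as a list of values indexed by variables. By recursion and decoding, define $\ev$ so that
\begin{align*}
\ev\enc x\rho&\to^+\rho(x), & \ev\enc{UU'}\rho&\to^+(\ev\enc U\rho)(\ev\enc{U'}\rho),\\
\ev\enc{\lambda x.U}\rho&\to^+\lambda y.\ev\enc U(\rho[x\mapsto y]), & \ev\enc{U\oplus U'}\rho&\to^+(\ev\enc U\rho)\oplus(\ev\enc{U'}\rho),
\end{align*}
where these steps never apply an entry of $\rho$. Let $\Ev\enc T\,m\,t$ call $\ev\enc T$ on the environment made of $m$ and $t$. Reading $\ev\enc U\rho$ back as the instance of $U$ by $\rho$ maps the run of $T'\pl L$ onto the run of $T\pl L$, with the same coins and the same ticks. Only finitely many decoding steps separate two steps of the latter, because decoding descends in the syntax.
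\end{proof}

The next lemma builds a context in which each tick of the $k$-th test starts a fresh copy of the $(k+1)$-st.

\begin{lemma}[Nesting]\label{lem:nest}
Let $(T_k)_{k\in\NN}$ be a computable sequence of tests. There are contexts $C_k$ such that, for every program $L$, the numbers $p_k=\cv(C_k[L])$ have the following properties:
\begin{enumerate}
\item $p_k=g_{T_k,L}(p_{k+1})$ for all $k$;
\item if $q_k\in[0,1]$ and $g_{T_k,L}(q_{k+1})\le q_k$ for all $k$, then $p_k\le q_k$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
By recursion, there is a value $G$ whose only free variable is $m$, such that
\[
G\enc k\to^+\Ev\,\enc{T_k}\,m\,\big(\lambda z.(G\enc{k+1};I)\big)
\]
whenever $m$ is instantiated by a closed value. Put $C_k=(\lambda m.G\enc k)(\lambda z.[\cdot])$, and instantiate $m$ by $\lambda z.L$. Then $p_k=\cv(G\enc k)$, and Lemmas~\ref{lem:gf} and~\ref{lem:ev} give the first property.

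Let $p_k^{(n)}$ be the probability that $G\enc k$ terminates in fewer than $n$ steps, so that $p_k^{(0)}=0$. Each run of $G\enc{k+1}$ nested in a finite run of $G\enc k$ is strictly shorter than it. Hence $p_k^{(n+1)}\le g_{T_k,L}(p_{k+1}^{(n)})$. Induction on $n$ gives $p_k^{(n)}\le q_k$ for all $k$, and we let $n\to\infty$.
\end{proof}

\section{Comparing Arbitrary Programs}\label{sec:all}
Of the four conditions in the introduction, the first two are equivalent without any hypothesis on the programs, and so are the last two.

\subsection{Refinement and Expected Cost}
\begin{theorem}\label{th:cost}
$M\lesssim N$ if and only if $\cost(T,N)\le\cost(T,M)$ for every test $T$.
\end{theorem}
\begin{proof}
A test without $t$ has cost $0$ if it is safe, and cost $\infty$ otherwise. This gives the implication from right to left.

For the converse, suppose that $a=\cost(T,M)<\cost(T,N)=b$. Choose a positive dyadic rational $r=j/2^e$ with $ra<1<rb$. Let $T'$ be a test which runs $T^j$ with probability $2^{-e}$ and otherwise returns $I$. Its costs on $M$ and $N$ are $ra$ and $rb$. Apply Lemma~\ref{lem:nest} to the constant sequence $T'$.

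On $M$ the test is safe, and $1-g_{T',M}(s)\le ra(1-s)$. Thus $1-p_0\le(ra)^k$ for all $k$, and $C_0[M]$ is AST. On $N$, the quotient $(1-g_{T',N}(s))/(1-s)$ tends to $rb>1$ as $s$ increases to $1$, also when $b=\infty$. So $g_{T',N}(q)\le q$ for some $q<1$, and $\cv(C_0[N])\le q$. Hence $M\not\lesssim N$.
\end{proof}

\subsection{Distance and Ratios}
Running a program $n$ times in sequence raises its probability of convergence to the power $n$. This turns a large ratio between divergence probabilities into a large difference. For $0<\eta<1$, put $c(\eta)=(1+\ln(1/\eta))/\eta$.

\begin{lemma}[Amplification]\label{lem:amp}
If $u,v\in[0,1]$ and $v>c(\eta)\,u$, then there is $n\ge1$ with $(1-v)^n\le\eta$ and $(1-u)^n>1-\eta$.
\end{lemma}
\begin{proof}
Take $n=\lceil\ln(1/\eta)/v\rceil$. Then $(1-v)^n\le e^{-nv}\le\eta$. Moreover $nv\le1+\ln(1/\eta)$, so $nu<\eta$, and $(1-u)^n\ge1-nu>1-\eta$.
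\end{proof}

\begin{theorem}\label{th:dist}
$\delta(M,N)<1$ if and only if there is a constant $c$ such that $\dv(C[N])\le c\cdot\dv(C[M])$ for every context $C$.
\end{theorem}
\begin{proof}
Write $u=\dv(C[M])$ and $v=\dv(C[N])$. If $v\le cu$ with $c\ge1$, then $v-u\le(1-1/c)v\le1-1/c$.

Conversely, suppose that $\delta=\delta(M,N)<1$, and put $\eta=(1-\delta)/2$. If $v>c(\eta)u$ for some $C$, take $n$ from Lemma~\ref{lem:amp}. In the context $(\lambda x.(xI)^n)(\lambda z.C)$, the divergence probabilities differ by $(1-u)^n-(1-v)^n>1-2\eta=\delta$. This is impossible, so $c=c(\eta)$ will do.
\end{proof}

In particular, the relation $d(M,N)<1$ is transitive, which the triangle inequality alone does not give.

\section{Uniform Boundedness}\label{sec:main}
The conditions of Theorem~\ref{th:dist} clearly imply those of Theorem~\ref{th:cost}. We now prove the converse for total programs, in two steps. First, we show that $M\lesssim N$ forces a uniform bound along every computable family of safe tests. Then we construct one such family that approximates all contexts.

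\subsection{Computable Families of Safe Tests}
Put $a(T,L)=1-g_{T,L}(0)$. This is the probability that $T\pl L$ ticks or diverges.

\begin{proposition}\label{prop:ub}
Let $M\lesssim N$, and let $(S_i)_{i\in\NN}$ be a computable sequence of tests that are safe for $M$. There is a constant $c$ such that $a(S_i,N)\le c\cdot a(S_i,M)$ for all $i$.
\end{proposition}
\begin{proof}
Suppose there is no such constant. All the repetitions $S_i^n$ are safe for $M$, and hence for $N$. Let $\varepsilon\in(0,1)$ be rational. By Lemma~\ref{lem:amp} with $\eta=\varepsilon/2$, some repetition $T$ satisfies
\begin{equation}\label{eq:gap}
\Pr[K=0]>1-\varepsilon\ \text{ in } T\pl M,\qquad\qquad \Pr[0<K<\infty]>1-\varepsilon\ \text{ in } T\pl N.
\end{equation}
Both inequalities are witnessed by finite sets of finite runs. Such a $T$ can therefore be found effectively from $\varepsilon$.

We construct rationals $\varepsilon_k$ and tests $T_k$ by recursion on $k$. Write $g_k=g_{T_k,M}$. Given $T_0,\dots,T_{k-1}$, search for a rational $\varepsilon_k$ with $0<\varepsilon_k\le2^{-k-2}$ and
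\begin{equation}\label{eq:hump}
(g_0\circ\dots\circ g_{k-1})(1-\varepsilon_k)>1-2^{-k}.
\end{equation}
Since the tests are safe for $M$, the composite is continuous and sends $1$ to $1$, so such a rational exists. The left-hand side can be effectively approximated from below, so the search succeeds. Then let $T_k$ be a repetition satisfying~\eqref{eq:gap} for $\varepsilon_k$. The sequence $(T_k)$ is computable, and we take the contexts $C_k$ of Lemma~\ref{lem:nest}.

For $M$, we have $p_k=g_k(p_{k+1})\ge g_k(0)>1-\varepsilon_k$. By~\eqref{eq:hump},
\[
p_0=(g_0\circ\dots\circ g_{k-1})(p_k)>1-2^{-k}
\]
for every $k$. So $C_0[M]$ is AST.

For $N$, we have $g_{T_k,N}(s)\le g_{T_k,N}(0)+s\le\varepsilon_k+s$. The numbers $q_k=2^{-k-1}$ thus satisfy $g_{T_k,N}(q_{k+1})\le q_k$. So $\cv(C_0[N])\le1/2$, which contradicts $M\lesssim N$.
\end{proof}

\subsection{Total Programs}\label{sec:total}
To use Proposition~\ref{prop:ub}, we must turn an arbitrary context into a safe test which ticks where the context would diverge. A context cannot run its hole under a clock, and it cannot abort the computation. What it can do is limit the depth to which values are used. We define \emph{wrappers} $w_n$ for this purpose:
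\[
\Theta=\lambda y.\lambda x.(tI;yy),\qquad O=\lambda x.(tI;\Theta\Theta),\qquad
w_0=\lambda v.O,\qquad w_{n+1}=\lambda v.\lambda x.w_n(v(w_nx)).
\]
Whenever wrappers are evaluated in this section, $t$ is instantiated by $\tau$, so that they are closed. Applied to any value, $O$ ticks and returns $O$. For a closed value $V$, the term $w_nV$ reduces in one step to the value $V^{[n]}$, where
\[
V^{[0]}=O,\qquad V^{[n+1]}=\lambda x.w_n(V(w_nx)).
\]
Consequently, for closed values $V$ and $U$,
\begin{equation}\label{eq:wrap}
V^{[n+1]}\,U\to\to w_n\big(V\,U^{[n]}\big).
\end{equation}

For a set $\mathcal X$ of closed values, write $M\Downarrow\mathcal X$ if $M$ is AST and all its results lie in $\mathcal X$. If $M\Downarrow\mathcal X$, and $E[V]\Downarrow\mathcal Y$ for all $V\in\mathcal X$, then $E[M]\Downarrow\mathcal Y$.

\begin{definition}[Total Programs]
Let $\G_0$ be the set of all closed values. Let $\G_{n+1}$ be the set of closed values $V$ such that $V\,U^{[n]}\Downarrow\G_n$ for all $U\in\G_n$. Put $\G=\bigcap_n\G_n$. A program $M$ is \emph{total} if $M\Downarrow\G$.
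\end{definition}

One may think of $\G_n$ as hereditary almost-sure termination at a simple type $\sigma_n$, with $\sigma_{n+1}=\sigma_n\to\sigma_n$. Let $\W=\{V^{[n]}\mid n\in\NN,\ V\in\G_n\}$.

\begin{lemma}\label{lem:wrap}
$\W\subseteq\G$. Moreover, $XU\Downarrow\W$ for all $X\in\W$ and $U\in\G$.
\end{lemma}
\begin{proof}
We show that $V\in\G_n$ implies $V^{[n]}\in\G_k$, by induction on $n+k$.
\begin{itemize}
\item If $k=0$, there is nothing to prove.
\item If $n=0<k$, then $O$ returns $O$ on every value, and $O\in\G_{k-1}$ by the induction hypothesis.
\item If $n,k>0$, let $U\in\G_{k-1}$. By the induction hypothesis, $U^{[k-1]}\in\G_{n-1}$. By~\eqref{eq:wrap} and the definition of $\G_n$, the program $V^{[n]}U^{[k-1]}$ is AST, with results of the form $Z^{[n-1]}$ where $Z\in\G_{n-1}$. These lie in $\G_{k-1}$, again by the induction hypothesis.
\end{itemize}
For the second statement, let $X=V^{[n]}$ with $V\in\G_n$. If $n=0$, the result is $O\in\W$. Otherwise use~\eqref{eq:wrap} and $U\in\G_{n-1}$.
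\end{proof}

\begin{proposition}\label{prop:nf}
Every closed term $P$ of the following grammar is total:
\[
A::=x\mid AP,\qquad\qquad P::=A\mid\lambda x.P\mid P\oplus P\mid P+P\mid P;P\mid(\lambda x.P)A.
\]
\end{proposition}
\begin{proof}
We show by simultaneous induction that $A\sigma\Downarrow\W$ and $P\sigma\Downarrow\G$ for every closing substitution $\sigma$ with values in $\W$. The cases $AP$ and $P=A$ are Lemma~\ref{lem:wrap}. For $\lambda x.P$, take $U\in\G_k$. Since $U^{[k]}\in\W$, the induction hypothesis gives $((\lambda x.P)\sigma)U^{[k]}\Downarrow\G$. So the abstraction lies in $\G_{k+1}$ for every $k$. In $(\lambda x.P)A$, the variable $x$ is bound to a value in $\W$, and the induction hypothesis applies. Variables, choices and sequences are immediate.
\end{proof}

The grammar contains all normal forms, meaning the terms with neither an abstraction nor a sum in function position. It also contains the four programs of Section~\ref{sec:obs}. Total programs may use recursion as well. For example, a function which draws a numeral from any AST sampler, calls its argument on $I$ that many times and returns $I$ is total.

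\subsection{Approximating a Context by Safe Tests}
For a term $T$ without $t$, let $T^{(n)}$ be the result of wrapping every function before it is applied:
\[
x^{(n)}=x,\quad(\lambda x.T)^{(n)}=\lambda x.T^{(n)},\quad(T\oplus U)^{(n)}=T^{(n)}\oplus U^{(n)},\quad(TU)^{(n)}=w_n\,T^{(n)}\,U^{(n)}.
\]

\begin{lemma}[Safety]\label{lem:safe}
If $M$ is total and $T$ is a test without $t$, then $T^{(n)}$ is safe for $M$.
\end{lemma}
\begin{proof}
We show by induction on a term $U$ without $t$ that $U^{(n)}\sigma\Downarrow\G$, whenever $\sigma$ maps the free variables of $U$ into $\G$. Variables and sums are immediate. Abstractions are treated as in Proposition~\ref{prop:nf}, using $\W\subseteq\G$. In an application, the function evaluates into $\G$, so its wrapping lies in $\W$. The argument evaluates into $\G$, and Lemma~\ref{lem:wrap} applies. Finally, $\lambda z.M\in\G$ because $M\Downarrow\G$.
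\end{proof}

It remains to show that wrappers have no effect until their depth is exhausted. For $k\in\NN$, let $\rel_k$ be the least relation on terms which relates each variable to itself, is compatible with abstraction, application and $\oplus$, and satisfies the following rules for all $i\ge k$:
\begin{enumerate}
\item[(a)] if $U\rel_kU'$, then $U\rel_kw_iU'$;
\item[(b)] if $V\rel_kV'$ and both are closed values, then $V\rel_kV'^{[i]}$.
\end{enumerate}
Put ${\rel_{-1}}={\rel_0}$. Then $\rel_k$ is reflexive, is contained in $\rel_{k-1}$, and is preserved by substitution of related closed values.

\begin{lemma}[Simulation]\label{lem:sim}
Let $U\rel_kU'$ be programs.
\begin{enumerate}
\item If $U$ is a value, then $U'\to^*V'$ without ticks, for a value $V'$ with $U\rel_kV'$.
\item If $U\to U_1$ is a $\beta$-step, then either $U'\to^+U_1'$ without ticks and $U_1\rel_{k-1}U_1'$, or $k=0$ and $U'$ deterministically reaches a tick.
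\item If $U$ chooses between $U_1$ and $U_2$, then $U'$ reduces deterministically and without ticks to a program which chooses between $U_1'$ and $U_2'$, with $U_j\rel_kU_j'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the derivation of $U\rel_kU'$.
\begin{itemize}
\item If the last rule is (b) or compatibility with abstraction, both terms are values.
\item If the last rule is (a), apply the induction hypothesis inside the evaluation context $w_i[\cdot]$. Conclude by (a) in items 2 and 3, and by one more step and (b) in item 1.
\item Suppose that the last rule is compatibility with application or with $\oplus$. By item 1, the components of $U'$ which correspond to values can be reduced to values, from left to right. If the redex of $U$ lies inside a component, the induction hypothesis applies. If $U$ is a sum of values, item 3 follows at once.
\end{itemize}
The remaining case is $U=(\lambda x.B)V$, where $U'$ has reduced to $X'V'$ for values $X'$ and $V'$ with $\lambda x.B\rel_kX'$ and $V\rel_{k-1}V'$. We prove item 2 under these hypotheses by a further induction, on the derivation of $\lambda x.B\rel_kX'$.
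\begin{itemize}
\item If $X'=\lambda x.B'$ with $B\rel_kB'$, one $\beta$-step suffices.
\item If $X'=Y^{[0]}$ by (b), then $k=0$ and $X'V'$ ticks.
\item If $X'=Y^{[i]}$ by (b) with $i\ge1$, then $X'V'\to^+w_{i-1}(Y\,V'^{[i-1]})$ by~\eqref{eq:wrap}. Since $i-1\ge k-1$, we have $V\rel_{k-1}V'^{[i-1]}$. Apply the induction hypothesis to $Y$, and then (a).\qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Approximation]\label{lem:approx}
For every test $T$ without $t$ and every program $L$, $\ \lim_{n}a(T^{(n)},L)=\dv(T\pl L)$.
\end{lemma}
\begin{proof}
We have $T\pl L\rel_nT^{(n)}\pl L$. Run the two programs on the same coins, and use Lemma~\ref{lem:sim}. If the first run ends within $n$ steps, each of its steps is simulated with $k\ge1$, so the second run ends without ticks. If the first run is infinite, the second ticks or is infinite. Therefore
\[
\Pr[T\pl L\text{ ends within $n$ steps}]\ \le\ g_{T^{(n)},L}(0)\ \le\ \cv(T\pl L),
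\]
and the left-hand side tends to the right-hand side.
\end{proof}

\subsection{The Main Theorem}
\begin{theorem}\label{th:main}
Let $M$ be a total program, and let $N$ be any program. The following are equivalent:
\begin{enumerate}
\item $M\lesssim N$;
\item $\cost(T,N)\le\cost(T,M)$ for every test $T$;
\item there is a constant $c$ such that $\dv(C[N])\le c\cdot\dv(C[M])$ for every context $C$;
\item $\delta(M,N)<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition 3 obviously implies condition 1. By Theorems~\ref{th:cost} and~\ref{th:dist}, it only remains to derive 3 from 1. The tests $T^{(n)}$, for $n\in\NN$ and $T$ without $t$, can be computably enumerated. They are safe for $M$ by Lemma~\ref{lem:safe}. Proposition~\ref{prop:ub} gives a constant $c$ with
\begin{equation}\label{eq:fin}
a(T^{(n)},N)\le c\cdot a(T^{(n)},M)\qquad\text{for all such $T$ and $n$.}
\end{equation}
Given a context $C$, take $T=C[mI]$ and let $n\to\infty$. By Lemma~\ref{lem:approx}, $\dv(C[N])\le c\cdot\dv(C[M])$.
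\end{proof}

\begin{corollary}[Trivialization]\label{cor:triv}
For total programs $M$ and $N$, $\ d(M,N)<1$ if and only if $M\approx N$.
\end{corollary}

\section{On the Discriminating Power of Almost-Sure Termination}\label{sec:power}
We first check that Theorem~\ref{th:main} does not merely describe the usual equivalence: the constant $c$ cannot always be taken to be $1$.

\begin{proposition}\label{prop:coarse}
For every context $C$,
\[
\dv(C[\Sh])\le\dv(C[\Ind])\le2\,\dv(C[\Sh]).
\]
Hence $\Sh\approx\Ind$, and $1/4\le d(\Sh,\Ind)\le1/2$.
\end{proposition}
\begin{proof}
Put $\varphi_\Sh(s)=s-s^2/2$ and $\varphi_\Ind(s)=s-s^2/4$. If $L$ is one of the two programs, then $LV$ diverges with probability $\varphi_L(\dv(VI))$, and otherwise returns $I$.

Consider terms $U$ whose only free variable is $r$. The \emph{skeleton run} of $U$ uses the ordinary rules, together with the rule $E[rV]\to E[I]$, each use of which records the term $VI$. Let $U_1,U_2,\dots$ be the recorded terms, and let $\chi$ be the indicator that the skeleton run is finite. For a function $h$ from such terms to $[0,1]$, put
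\[
\Phi_L(h)(U)=1-\EE\Big[\chi\prod_i\big(1-\varphi_L(h(U_i))\big)\Big].
\]
The operator $\Phi_L$ is monotone. Let $h_L(U)=\dv(U\{L/r\})$. A run of $U\{L/r\}$ is a skeleton run in which each use of the extra rule is expanded into a call of $L$. So $h_L=\Phi_L(h_L)$.

Moreover, $h\le\Phi_L(h)$ implies $h\le h_L$. Indeed, let $h_n(U)$ be the probability that $U\{L/r\}$ does not terminate in fewer than $n$ steps. Then $h_0=1$, and $h_{n+1}\ge\Phi_L(h_n)$ because nested runs are shorter. By induction, $h\le h_n$ for all $n$.

Since $\varphi_\Sh\le\varphi_\Ind$, we have $h_\Sh\le\Phi_\Ind(h_\Sh)$, which gives the first inequality. For the second, observe that $\varphi_\Sh(s/2)=\varphi_\Ind(s)/2$. For $a_i\in[0,1]$, the function $x\mapsto1-\prod_i(1-xa_i)$ is concave on $[0,1]$ and vanishes at $0$, so
\[
1-\prod_i(1-a_i/2)\ \ge\ \tfrac12\Big(1-\prod_i(1-a_i)\Big).
\]
It follows that $\Phi_\Sh(h_\Ind/2)\ge h_\Ind/2$, and so $h_\Ind/2\le h_\Sh$. The upper bound on the distance follows. The lower bound is given by the context $[\cdot](\lambda z.\Omega)$.
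\end{proof}

The programs $\Sh$ and $\Ind$ make the same expected number of calls. One might guess that a few moments of such numbers always determine the observable behaviour. The main theorem shows that this fails one order higher. Let $\mu$ be a distribution on $\NN$ with finite support and dyadic probabilities. Put $S_\mu=\lambda g.\lambda f.B_\mu$, where $B_\mu$ is a nest of choices $+$ which selects the term $g(\lambda z.(fI)^k)$ with probability $\mu(k)$.

\begin{proposition}
$S_\mu\approx S_\nu$ implies $\mu=\nu$.
\end{proposition}
\begin{proof}
These programs are total by Proposition~\ref{prop:nf}. Suppose that $S_\mu\lesssim S_\nu$, and take $c$ from Theorem~\ref{th:main}. Consider the context which applies its hole $j$ times to $\lambda f.fI$, and then applies the result to $\lambda z.P$. It draws $K_1,\dots,K_j$ independently, and runs $P$ in sequence $K_1\cdots K_j$ times. If $\cv(P)=e^{-s}$, we obtain
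\[
\EE_\nu\big[1-e^{-sK_1\cdots K_j}\big]\le c\cdot\EE_\mu\big[1-e^{-sK_1\cdots K_j}\big].
\]
Every dyadic rational in $[0,1]$ is a convergence probability, so by continuity this holds for all $s>0$. For $0<\alpha<1$, the integral $\int_0^\infty(1-e^{-sk})s^{-1-\alpha}\,ds$ is $k^\alpha$ times a finite positive constant. Integrating therefore gives $\EE_\nu[K^\alpha]^j\le c\,\EE_\mu[K^\alpha]^j$. As $c$ does not depend on $j$, it follows that $\EE_\nu[K^\alpha]\le\EE_\mu[K^\alpha]$.

If $S_\mu\approx S_\nu$, equality holds for all $\alpha\in(0,1)$. The functions $\alpha\mapsto k^\alpha$, for $k\ge1$, are linearly independent. So $\mu$ and $\nu$ agree on the positive integers, and hence also at $0$.
\end{proof}

Finally, totality cannot be dropped from the main theorem. It also affects the logical complexity of refinement.

\begin{proposition}
There are programs $M\approx N$ with $d(M,N)=1$. On arbitrary programs, $\lesssim$ and $\approx$ are $\Pi^0_3$-complete. On total programs, they coincide with $\Sigma^0_2$ relations.
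\end{proposition}
\begin{proof}
For a closed value $F$, define
\[
B=\lambda b.\lambda n.\lambda x.\,x\,(\lambda z.Fn)\,(\lambda z.b\,b\,(\lambda xy.yn)),\qquad
A_n^F=\lambda x.\,x\,(\lambda z.F\enc n)\,(\lambda z.BB\enc{n+1}).
\]
Then $BB\enc n\to^+A^F_n$. So $A_0^F$ is a stream offering the computations $F\enc0,F\enc1,\dots$, and for each $n$ there is a context $C_n$, independent of $F$, with $\dv(C_n[A_0^F])=\dv(F\enc n)$.

The stream never hands out $F$ or $B$. Hence, for any context $C$, the runs of $C[A_0^F]$ for different $F$ proceed in lockstep until a program $E[F\enc n]$ is reached. If this has probability zero, then $\dv(C[A_0^F])$ does not depend on $F$. If it has positive probability and no $F\enc n$ is AST, then $C[A_0^F]$ is not AST. Put $N=A_0^{\lambda n.\Omega}$. We conclude that $N\lesssim A_0^F$ always holds, and that
\begin{equation}\label{eq:stream}
A_0^F\lesssim N\iff\text{no $F\enc n$ is AST}.
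\end{equation}
Choosing $F$ with $\dv(F\enc n)=2^{-n}$ proves the first statement.

Being AST is a $\Pi^0_2$ property, so $\lesssim$ and $\approx$ are $\Pi^0_3$. Every $\Pi^0_3$ set has the form $\{e\mid\forall n.\ f_{e,n}\text{ is not everywhere defined}\}$, for a uniformly partial computable family $f_{e,n}$. As in~\cite{KK}, let $F_e\enc n$ draw $k$ from a geometric distribution and compute $f_{e,n}(k)$. It is AST exactly when $f_{e,n}$ is everywhere defined, so~\eqref{eq:stream} gives hardness of both relations.

If $M$ and $N$ are total, the proof of Theorem~\ref{th:main} shows that $M\lesssim N$ holds exactly when~\eqref{eq:fin} holds for some integer $c$. The tests in~\eqref{eq:fin} are safe for both programs, so its two sides are uniformly computable reals. This is a $\Sigma^0_2$ condition.
\end{proof}

\section{Conclusions and Future Work}
We have characterized what almost-sure termination observes in call-by-value $\LOP$. On all programs, it observes expected cost. On total programs, it observes divergence probabilities up to a constant factor, and its equivalence classes are exactly the open unit balls of the context distance.

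Two limitations remain. First, the characterizations still quantify over contexts or tests. We have not found a syntax-free model of $\approx$, and we do not know whether $\approx$ is decidable on normal forms. Second, the proofs rely on sequencing, and Theorem~\ref{th:dist} is false in call-by-name. If $Z$ is a term that reduces to $\lambda x.Z$, then replacing $Z$ by $Z\oplus I$ raises the probability of divergence by at most $1/2$ in any call-by-name context, since the first evaluation of the hole selects $Z$ half of the time. Yet $Z\Omega$ is AST and $(Z\oplus I)\Omega$ is not. The call-by-name theory, and the theory obtained by observing finite expected running time, are left open.

\begin{thebibliography}{99}\small
\bibitem{Bear} H.~S. Bear. A geometric characterization of Gleason parts. \emph{Proc. Amer. Math. Soc.} 16, 1965.
\bibitem{BZ} D.~Bertacchi and F.~Zucca. Strong survival and extinction for multitype branching processes via a new order for generating functions. arXiv:2403.01565, 2024.
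\bibitem{BO} R.~Beutner and L.~Ong. On probabilistic termination of functional programs with continuous distributions. \emph{PLDI}, 2021.
\bibitem{BB} A.~Bizjak and L.~Birkedal. Step-indexed logical relations for probability. \emph{FoSSaCS}, 2015.
\bibitem{CD14} R.~Crubill\'e and U.~Dal Lago. On probabilistic applicative bisimulation and call-by-value $\lambda$-calculi. \emph{ESOP}, 2014.
\bibitem{CD17} R.~Crubill\'e and U.~Dal Lago. Metric reasoning about $\lambda$-terms: the general case. \emph{ESOP}, 2017.
\bibitem{DG} U.~Dal Lago and C.~Grellois. Probabilistic termination by monadic affine sized typing. \emph{ESOP}, 2017.
\bibitem{DSA} U.~Dal Lago, D.~Sangiorgi and M.~Alberti. On coinductive equivalences for higher-order probabilistic functional programs. \emph{POPL}, 2014.
\bibitem{DZ} U.~Dal Lago and M.~Zorzi. Probabilistic operational semantics for the lambda calculus. arXiv:1104.0195, 2011.
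\bibitem{Ehr} T.~Ehrhard. Differentials and distances in probabilistic coherence spaces. \emph{FSCD}, 2019.
\bibitem{EPT} T.~Ehrhard, M.~Pagani and C.~Tasson. Full abstraction for probabilistic PCF. \emph{J. ACM} 65, 2018.
\bibitem{Cal} S.~O. Gregersen, A.~Aguirre, P.~G. Haselwarter, J.~Tassarotti and L.~Birkedal. Almost-sure termination by guarded refinement. arXiv:2404.08494, 2024.
\bibitem{Apx} P.~G. Haselwarter, K.~H. Li, A.~Aguirre, S.~O. Gregersen, J.~Tassarotti and L.~Birkedal. Approximate relational reasoning for higher-order probabilistic programs. \emph{POPL}, 2025.
\bibitem{Hut} T.~Hutchcroft. Transience and recurrence of sets for branching random walk via non-standard stochastic orders. arXiv:2011.06402, 2020.
\bibitem{Hyl} M.~Hyland. A syntactic characterization of the equality in some models for the lambda calculus. \emph{J. London Math. Soc.} 12, 1976.
\bibitem{KK} B.~L. Kaminski and J.-P. Katoen. On the hardness of almost-sure termination. \emph{MFCS}, 2015.
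\bibitem{Lev} T.~Leventis. Probabilistic B\"ohm trees and probabilistic separation. \emph{LICS}, 2018.
\bibitem{MS} A.~Moran and D.~Sands. Improvement in a lazy context: an operational theory for call-by-need. \emph{POPL}, 1999.
\bibitem{PP} R.~Pemantle and Y.~Peres. Galton--Watson trees with the same mean have the same polar sets. \emph{Ann. Probab.} 23, 1995.
\bibitem{Wad} C.~P. Wadsworth. The relation between computational and denotational properties for Scott's $D_\infty$-models of the lambda-calculus. \emph{SIAM J. Comput.} 5, 1976.
\end{thebibliography}
\end{document}
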